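\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\frk}{\mathfrak{K}}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}

\title{Optimal spectral triples and associated $L^2$-complex for
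compact quantum groups and their homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple compact Lie group and let $0<q<1$.
We construct a torus equivariant spectral triple of dimension
$\frac12(\dim G+\operatorname{rank}G)$ on $C(G_q)$, and show that every torus
equivariant Kasparov module represents a multiple of its class. No spectral
triple in a nonzero multiple of this class has smaller dimension, whatever its
representation or its dense subalgebra. The construction and the bound extend
to a family of homogeneous spaces containing the odd dimensional quantum
spheres and the quantum Stiefel manifolds. For $SU_q(2)$ we answer a question
of Chakraborty and Pal in the negative. We also compute the complex of
$L^2$-forms.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33, 20G42\\
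{\bf Keywords.} Spectral triples, summability, quantum groups, $K$-homology.

\section{Introduction}

A $K$-homology class can be represented by many spectral triples, and one
would like to know how small their dimension can be. For $SU_q(2)$,
Chakraborty and Pal \cite{CP1} studied the torus equivariant Dirac operators on
$L_2(\bbn)\otimes L_2(\bbz)$. They showed that these are never $s$-summable
for $s<2$, found one of dimension 2, and proved that up to sign its class is
the only nontrivial one that occurs. They left open (remark~2.3, \cite{CP1})
whether the dimension can be lowered by giving up equivariance. Their results
were extended to the odd dimensional quantum spheres in \cite{CP2}, again for
one representation and under equivariance. In higher rank the method meets an
obstacle: on the corresponding representation of $C(SU_q(n))$, $n\geq3$, a
Dirac operator diagonal in the natural basis has trivial sign (\cite{CP3}).
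The Dirac operator of Neshveyev and Tuset \cite{NT1} exists for every $G$, but
has the classical dimension $\dim G$.

We treat all $G$ at once, along with a family of homogeneous spaces $G_q/K_q$.
Each of them has a torus $\bbt$ attached to it, which is the maximal torus when
$K$ is trivial. Each $K$-homology class has an integer degree, which for
$SU_q(2)$ is the usual pairing with the generator of $K_1$. Put
\[
d=\tfrac12(\dim G/K+\dim\bbt).
\]
In section~2 we build an equivariant triple of degree 1 and dimension $d$, and
for $G_q$ itself we determine the classes of all equivariant modules. In
section~3 we prove that every triple of nonzero degree has dimension at least
$d$. This needs no equivariance and no assumption on the representation or the
dense subalgebra. For the polynomial algebra in its standard representation the
bound holds in degree zero as well, which settles the question above. In
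section~4 we show that dimension $d$ and degree 1 are attained on the standard
representation tensored with spinors. Section~5 computes the $L^2$-forms, and
the last section gives examples and says what remains open.

We now describe the algebras, following \cite{NT2}. Let $T$ be the maximal
torus, $P$ the weight lattice, $\alpha_i$ the simple roots and $W$ the Weyl
group, with length function $\ell$. Short roots have square length 2, so that
$q_i=q^{(\alpha_i,\alpha_i)/2}\leq q$. The algebra $\bbc[G_q]$ is spanned by
the coefficients $C_{\xi,\eta}=\langle\xi,\cdot\,\eta\rangle$ of the finite
dimensional admissible unitary $U_q(\mathfrak g)$-modules, and
$\Delta C_{\xi,\eta}=\sum_\zeta C_{\xi,\zeta}\otimes C_{\zeta,\eta}$, where
$\zeta$ runs through an orthonormal basis of weight vectors. We call the
weights of $\xi$ and $\eta$ the left and right weights of $C_{\xi,\eta}$.

Fix a proper subset $S$ of the simple roots and a subgroup $L\subseteq P$
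orthogonal to $S$. We assume throughout that
\begin{equation}\label{hyp}
\mbox{$L$ contains a weight $\lambda$ with
$\langle\lambda,\alpha_i^\vee\rangle>0$ for all $\alpha_i\notin S$.}
\end{equation}
Then $L$ is generated by dominant weights. Let $\cla_f$ be the span of those
$C_{\xi,\eta}$ for which $\eta$ has weight in $L$ and is killed by $E_i,F_i$
for $\alpha_i\in S$. Its closure $\cla$ in $C(G_q)$ is $C(G_q/K_q)$, where $K$
is the subgroup $K^{S,L}$ of \cite{NT2}. The choice $S=\emptyset$, $L=P$ gives
$C(G_q)$. Let $\bbt$ be the torus dual to $L$ and $r$ its dimension. The two
weights define an action of $T\times\bbt$ on $\cla$. Let $W^S$ be the set of
shortest representatives of $W/W_S$, and fix a reduced word
$w=s_{i_1}\cdots s_{i_l}$ for its longest element. Then $\dim G/K=2l+r$, so
\[
d=l+r.
\]

Let $N$ be the number operator on $L_2(\bbn)$. The representation $\pi_i$ of
$C(G_q)$ on $L_2(\bbn)$ is restriction to the $i$th copy of $SU_{q_i}(2)$,
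followed by $\alpha e_k=(1-q_i^{2k})^{1/2}e_{k-1}$, $\beta e_k=-q_i^ke_k$.
Here $\alpha,\beta$ form the first column of the fundamental unitary, and have
weights $(1,1)$ and $(-1,1)$. Thus $\pi_i(C_{\xi,\zeta})=0$ unless the weights
of $\xi,\zeta$ have the form $\nu,\nu+t\alpha_i$. In that case, writing the
restriction as a polynomial in the generators gives
\begin{equation}\label{shift}
\pi_i(C_{\xi,\zeta})e_k=\bigl(\langle\xi,\zeta\rangle+O(q^k)\bigr)\,
e_{k-\langle\nu,\alpha_i^\vee\rangle-t}.
\end{equation}
Write $\rho*\rho'=(\rho\otimes\rho')\Delta$, and
$\pi_v=\pi_{j_1}*\cdots*\pi_{j_s}$ for a reduced word
$v=s_{j_1}\cdots s_{j_s}$. Restriction to $T$ gives the representation
$\tau(C_{\xi,\eta})=\langle\xi,\eta\rangle z^{\nu}$ of $\cla$ on $L_2(L)$, where
$\nu$ is the weight of $\eta$ and $z^\nu e_\mu=e_{\mu+\nu}$. The
\emph{standard representation} is
\[
\pi=\pi_w*\tau\quad\mbox{on}\quad\clh=L_2(\bbn^l)\otimes L_2(L).
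\]
For dominant $\mu$, let $\xi_{u\mu}$ be a unit vector of weight $u\mu$ in the
simple module of highest weight $\mu$. Put
$b_u=C_{\xi_{u\lambda},\xi_\lambda}\in\cla_f$. We will use three known facts.
\begin{itemize}
\item[(F1)] (Theorems~2.2 and 3.1, \cite{NT2}.) The representation $\pi$ is
faithful. Let $\clb\subseteq\cla$ be the subalgebra of right weight zero. Its
irreducible representations are the $\pi_v$, $v\in W^S$. If $\cli_j$ is the
common kernel of those with $\ell(v)<j$, then $\cli_{l+1}=0$ and the $\pi_v$
give $\cli_j/\cli_{j+1}\cong\bigoplus_{\ell(v)=j}\clk(L_2(\bbn^j))$.
\item[(F2)] (Proposition~6.1.5, \cite{KS}; see also lemma~2.3, \cite{NT2}.) For
$u\in W^S$ and dominant $\mu\in L$, the operator
$\pi_u(C_{\xi_{u\mu},\xi_\mu})$ is a scalar of modulus one times
$q^{a_1N}\otimes\cdots\otimes q^{a_{\ell(u)}N}$, with all $a_j\geq0$. For
$\mu=\lambda$, all $a_j\geq1$.
\item[(F3)] For $u\in W^S$, the product $\pi_{j_1}*\cdots*\pi_{j_s}$ kills
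$b_u$ unless $(j_1,\ldots,j_s)$ contains a reduced word for $u$ as a subword.
Indeed, applying the corresponding copies of $U_{q_j}(\mathfrak{sl}_2)$ to
$\xi_\lambda$ produces a Demazure module, and this has $u\lambda$ as a weight
only in the stated case (section~4.4, \cite{J}).
\end{itemize}
By (F2), 1 is isolated in the spectrum of $b_w^*b_w$, and the corresponding
spectral projection $p$ satisfies $\pi(p)=|e_0\rangle\langle e_0|\otimes I$.
Also by (F2), there is an isomorphism $\iota:C(\bbt)\to p\cla p$ with
$\pi(\iota(z^\mu))=|e_0\rangle\langle e_0|\otimes z^\mu$, and each
$\iota(z^\mu)$ is a product of elements of $p\cla_fp$.

A spectral triple over a dense $*$-subalgebra $\cld\subseteq\cla$ consists of a
unital representation of $\cla$ and a self-adjoint operator $D$ with compact
resolvent, such that the elements of $\cld$ preserve the domain of $D$ and have
bounded commutators with it. It may be even or odd. Let $\cln_D(\Lambda)$ be
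the number of eigenvalues of $D$ in $[-\Lambda,\Lambda]$. We say that $D$ has
\emph{dimension} $d$ if $\cln_D(\Lambda)\asymp\Lambda^d$ for large $\Lambda$.
The \emph{degree} of a class of parity $r$ is its pairing with the image under
$\iota$ of the Bott class of a small ball in $\bbt$. In the other parity the
degree is zero. Let $\gamma$ be Clifford multiplication by
$L\otimes\mathbb R$ on the spinor space $\bbs$, with $\gamma(\mu)^2=|\mu|^2$.
We orient $\bbt$ so that its Dirac operator, which is $\gamma(\mu)$ on
$L_2(L)\otimes\bbs$, pairs to 1 with the Bott class. The letters $c,C$ denote
positive constants that may change from line to line.

\section{Torus equivariant spectral triples}

We start from the Dirac operator of $\bbt$ and add the letters of $w$ one at a
time. Each letter will raise the dimension by exactly one.

Let $\rho$ be a representation of $\cla$ on $\clg=\bigoplus_{\mu\in P}\clg_\mu$
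such that an element of left weight $\nu$ maps $\clg_\mu$ to $\clg_{\mu+\nu}$.
This is what covariance for the left action of $T$ means. Let $M$ be the
$P$-valued operator equal to $\mu$ on $\clg_\mu$. Fix $i$ and put
$m=\langle M,\alpha_i^\vee\rangle$. On $L_2(\bbz)\otimes\clg$, let $n$ be the
number operator of the first factor, and consider the spectral subspaces
\[
\clg^+=\{n\geq m\},\qquad \clg^-=\{n\geq0\}.
\]
Identify $L_2(\bbn)\otimes\clg$ with $\clg^+$ by $n=N+m$. Let $\cla$ act on
$\clg^+$ by $\rho^+=\pi_i*\rho$, and on $\clg^-$ by $\rho^-=I\otimes\rho$.

\begin{lmma}\label{asym}
Let $a\in\cla_f$ have left weight $\nu$. Then on $\clg^+$,
\[
\rho^+(a)=I\otimes\rho(a)+\sum_tB_t\,q^{n-m},
\]
where the sum is finite, and $B_t:\clg^+\to L_2(\bbz)\otimes\clg$ is bounded
and shifts $n$ by $t$ and $M$ by $\nu+t\alpha_i$.
\end{lmma}
\prf Take $a=C_{\xi,\eta}$, so that
$\rho^+(a)=\sum_\zeta\pi_i(C_{\xi,\zeta})\otimes\rho(C_{\zeta,\eta})$. A term in
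which $\zeta$ has weight $\nu+t\alpha_i$ shifts $m$ by
$\langle\nu,\alpha_i^\vee\rangle+2t$. By (\ref{shift}) it shifts $N$ by
$-\langle\nu,\alpha_i^\vee\rangle-t$, hence $n$ by $t$. The leading
coefficients $\langle\xi,\zeta\rangle$ in (\ref{shift}) contribute
$I\otimes\rho(a)$, and the remainder is $O(q^N)$.\qed

Define
\[
g(n,m)=\max\{0,\min(n,n-m)\},
\]
and let $Q$ be the operator $g(n,m)$. It vanishes off $\clg^+\cap\clg^-$, so it
can be viewed as a map from either of these spaces to either.

\begin{ppsn}\label{step}
Suppose that $(\cla_f,\clg,D)$ is a spectral triple, and that $D$ and the
grading, if any, commute with $M$. Then
\[
D'=\begin{pmatrix}D&Q\\Q&-D\end{pmatrix}\quad\mbox{on }\clg^+\oplus\clg^-
\]
gives a spectral triple of the same parity. It is equivariant with weight
operator $M-n\alpha_i$, and $D'^2=D^2+Q^2$.
\end{ppsn}
\prf As $D$ commutes with $n$ and $m$, it preserves $\clg^\pm$ and commutes
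with $Q$. This gives self-adjointness and the formula for $D'^2$. For fixed
$m$, the values of $n$ are bounded below and $g(n,m)\to\infty$ as
$n\to\infty$. Hence $D'$ has compact resolvent. In the even case we keep the
grading on $\clg^+$ and reverse it on $\clg^-$. Equivariance follows from
lemma~\ref{asym}.

The algebraic span of the spaces
$e_n\otimes(\clg_\mu\cap\operatorname{Dom}D)$ lying in $\clg^\pm$ is a core
invariant under $\cla_f$. The commutators $[D,\rho^\pm(a)]$ are bounded, since
$\Delta(a)$ lies in the algebraic tensor product $\bbc[G_q]\otimes\cla_f$. On
$\clg^+$,
\[
Q\rho^+(a)-\rho^-(a)Q=[Q,I\otimes\rho(a)]+\sum_tQB_t\,q^{n-m}.
\]
The first term is bounded because $g$ is Lipschitz and $\rho(a)$ shifts $m$ by
a constant. The others are bounded because $g(n,m)\leq|n-m|$. The remaining
corner of the commutator is handled by taking adjoints.\qed

Apply the proposition to $(L_2(L)\otimes\bbs,\tau,\gamma(\mu))$, with $M=\mu$,
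for $i=i_l,\ldots,i_1$ in turn. We obtain the representation
\[
\widehat\pi=\bigoplus_{\epsilon\in\{\pm\}^l}\pi^\epsilon\otimes I
\quad\mbox{on}\quad
\widehat\clh=\bigoplus_\epsilon\clh^\epsilon\otimes\bbs .
\]
Here $\clh^\epsilon$ is a copy of $\clh$, and $\pi^\epsilon$ is obtained from
$\pi$ by replacing $\pi_{i_j}$ with the counit times the identity whenever
$\epsilon_j=-$. A basis vector $e_{k,\mu}$ of $\clh^\epsilon$ has new
coordinates $(n,\mu)\in\bbz^l\times L$, defined by descending induction on $j$:
\begin{equation}\label{coord}
m_j=\Bigl\langle\mu-\sum_{s>j}n_s\alpha_{i_s},\,\alpha_{i_j}^\vee\Bigr\rangle,
\qquad
n_j=\begin{cases}k_j+m_j&\mbox{if }\epsilon_j=+,\\
k_j&\mbox{if }\epsilon_j=-.\end{cases}
\end{equation}
With $g_j=g(n_j,m_j)$, the resulting operator is
\begin{equation}\label{dirac}
D=\Gamma_0\gamma(\mu)+\sum_{j=1}^lg_j\Gamma_j,\qquad
D^2=|\mu|^2+\sum_{j=1}^lg_j^2.
\end{equation}
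Here $\Gamma_0=\epsilon_1\cdots\epsilon_l$, while $\Gamma_j$ keeps $(n,\mu)$
fixed, changes the sign $\epsilon_j$ and multiplies by
$\epsilon_1\cdots\epsilon_{j-1}$. Let $R$ be the diagonal operator
$1+|k|+|\mu|$.

\begin{thm}\label{exist}
$(\cla_f,\widehat\clh,D)$ is a faithful $T\times\bbt$-equivariant spectral
triple of degree 1. It satisfies $1+|D|\asymp R$, and so has dimension $d$.
\end{thm}
\prf The coordinate $\mu$ commutes with $D$ and implements the right weight, so
we have equivariance for both tori. If $n\geq m$ or $n\geq0$, then
$|n|\leq g(n,m)+|m|$. Descending induction in (\ref{coord}) therefore gives
$|n|+|\mu|\leq C|D|$, and the reverse estimate is clear. For each $\epsilon$,
the change of coordinates (\ref{coord}) is linear and invertible. Thus
$1+|D|\asymp R$.

By (F3), $\pi^\epsilon(p)=0$ unless every $\epsilon_j$ is $+$. So
$\widehat\pi(p)$ projects onto the subspace $k=0$ of that one summand. There
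$n_j=m_j$, and every $g_j$ vanishes. Hence $D$ restricts on this subspace to
the Dirac operator of $\bbt$, and the degree is 1.\qed

\begin{rmrk}\rm
Joining two representations that agree at infinity by a number operator is the
device used for the quantum sphere in section~5 of \cite{CP1}.
Proposition~\ref{step} turns it into an analogue of a Demazure operator. For
fixed $\mu$, the lattice points at which all the $g_j$ vanish form a twisted
cube in the sense of Grossberg and Karshon \cite{GK}.
\end{rmrk}

For the group itself, there are no other equivariant classes.

\begin{thm}\label{classify}
Let $\cla=C(G_q)$. Let $x\in K^*(\cla)$ be the class of a Kasparov module, on
any representation, that is equivariant for the left or for the right action of
$T$. Then $x=(\deg x)[D]$.
\end{thm}
\prf By Yamashita's theorem \cite{Y}, $C(G_q)$ and $C(G)$ are $KK$-equivalent
equivariantly for the translation actions of $T$. So the image of the forgetful
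map $K_T^*(\cla)\to K^*(\cla)$ is isomorphic to the image of
$K^T_*(G)\to K_*(G)$. Since $G$ is equivariantly parallelizable, Poincar\'e
duality identifies the latter with the image of $K^*(G/T)\to K^*(G)$. Now
$K^1(G/T)=0$, and $K^0(G/T)$ is spanned by the line bundles associated with
characters of $T$ (\cite{Pi}). These become trivial on $G$, so the image is
cyclic. It contains $[D]$, which has degree 1 and therefore generates it.\qed

\section{Summability without equivariance}

The lower bound has two parts. The corner $p\cla p$ accounts for $r$
dimensions. The other $l$ come from a chain of projections in $\cla$, each of
which absorbs the next. For the spheres such a chain is visible in their
description as graph algebras (\cite{HS}). We produce it in general.

By (F1), $\clb$ is a type I AF algebra, being an iterated extension of algebras
of compact operators. For the same reason its self-adjoint elements have
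countable spectrum. For $u\in W^S$, choose $t\in(q^2,1)$ outside the spectra of
$b_ub_u^*$ and $b_u^*b_u$, and define projections in $\clb$ by
\[
p_u=\chi_{(t,1]}(b_ub_u^*),\qquad p_u'=\chi_{(t,1]}(b_u^*b_u).
\]
The polar decomposition of $b_up_u'$ makes them equivalent in $\cla$. By (F2)
and (F3), both act as $|e_0\rangle\langle e_0|$ in $\pi_u$, and as zero in
every other $\pi_v$ with $\ell(v)\leq\ell(u)$. Put
\[
f_j=\bigoplus_{\ell(u)=j}p_u,\qquad f_j'=\bigoplus_{\ell(u)=j}p'_u,
\]
the sums being over $W^S$. These are matrices over $\cli_j$ whose difference is
a matrix over $\cli_{j+1}$, and $f_l=p$.

The image of $\pi_i$ lies in the Toeplitz algebra. The character of that
algebra sending the shift to 1 kills the compact operators and turns $\pi_i$
into the counit. Consequently, if $u$ is obtained by deleting at least one
initial letter from a reduced word for $v$, then compactness of $\pi_v(a)$
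forces $\pi_u(a)=0$. Such a $u$ lies in $W^S$ when $v$ does. It follows that
\begin{equation}\label{rank}
\pi_v(f_j)\mbox{ has rank }0,\ 1\mbox{ or }\infty
\mbox{ according as }\ell(v)<j,\ \ell(v)=j\mbox{ or }\ell(v)>j.
\end{equation}

\begin{lmma}\label{unit}
Suppose that the image of $y\in K_0(\cli_j)$ in
$K_0(\cli_j/\cli_{j+1})=\bigoplus_{\ell(v)=j}\bbz$ has all its coordinates
strictly positive. Then $y$ is an order unit of $K_0(\cli_j)$.
\end{lmma}
\prf By (\ref{rank}), $f_j$ is full over $\cli_j$. The corner it cuts out is a
unital AF algebra with the same ordered $K_0$-group as $\cli_j$. This corner is
of type I, so its extreme tracial states come from its finite dimensional
irreducible representations. By (\ref{rank}) these are given by the $\pi_v$
with $\ell(v)=j$. Hence $y$ is strictly positive on every tracial state. In a
unital AF algebra such a class is an order unit (theorem~1.4, \cite{EHS}).\qed

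\begin{ppsn}\label{chain}
For $0\leq j<l$, the projection $f_j\oplus f_{j+1}$ is Murray--von Neumann
equivalent over $\cla$ to a subprojection of $f_j$.
\end{ppsn}
\prf We first show that $y=[f_j]-[f_j']\in K_0(\cli_{j+1})$ satisfies the
hypothesis of lemma~\ref{unit}. Let $v=s_{j_1}\cdots s_{j_{j+1}}\in W^S$ be a
reduced word. Put $\beta_a=s_{j_1}\cdots s_{j_{a-1}}\alpha_{j_a}$, and let $h$
be the operator $\sum_a\operatorname{ht}(\beta_a)k_a$ on $L_2(\bbn^{j+1})$,
where ht is the height. The $\beta_a$ are positive roots, so $h$ has finite
dimensional eigenspaces.

Let an element have left weight $\nu$ and right weight $\nu'$. Its image under
$\pi_v$ is a sum of terms indexed by sequences of weights
$\nu=\nu_0,\nu_1,\ldots,\nu_{j+1}=\nu'$. By (\ref{shift}), such a term shifts
$k_a$ by the integer $\delta_a$ determined by
$s_{j_a}\nu_a-\nu_{a-1}=\delta_a\alpha_{j_a}$. Applying
$s_{j_1}\cdots s_{j_{a-1}}$ and summing over $a$ gives
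$\sum_a\delta_a\beta_a=v\nu'-\nu$. So the element shifts $h$ by
$\operatorname{ht}(v\nu'-\nu)$.

Now let $\ell(u)=j$. The projections $\pi_v(p_u)$ and $\pi_v(p'_u)$ commute
with $h$ and have compact difference. Their ranks on the eigenspace $h=s$
therefore agree for large $s$. The $v$th coordinate of $[p_u]-[p_u']$ is their
relative index, that is, the sum over $s$ of the differences of these ranks.

If $u\not<v$ in the Bruhat order, both projections vanish by (F3). If $u<v$,
then $\pi_v(b_u)$ lowers $h$ by $a=\operatorname{ht}(u\lambda-v\lambda)\geq1$,
and carries the range of $\pi_v(p_u')$ bijectively onto that of $\pi_v(p_u)$.
Write $\varrho(s)$ for the rank of $\pi_v(p_u)$ on $h=s$. The coordinate is
then
\[
\sum_s\bigl(\varrho(s)-\varrho(s-a)\bigr)
=\varrho(s_0)+\varrho(s_0-1)+\cdots+\varrho(s_0-a+1)
\]
for every large $s_0$. This is nonnegative, and is positive if $\pi_v(p_u)$ has
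infinite rank. By (\ref{rank}) that happens for at least one $u$.

Thus $y$ is an order unit. Since AF algebras have cancellation, there is a
projection $f$ with $f_j\sim f_j'\oplus f$ over $\clb$, and $f_{j+1}$ is
subequivalent to a finite multiple of $f$. Over $\cla$ we also have
$f_j'\sim f_j$. Hence $f_j\sim f_j\oplus f\sim f_j\oplus f\oplus f\sim\cdots$,
and the result follows.\qed

Fix a dense $*$-subalgebra $\cld\subseteq\cla$. Let $\cle$ be the set of all
$a\in\cla$ for which there are a finite set $F_a\subseteq\cld$ and a constant
$C_a$ with the following property: in every spectral triple over $\cld$, both
$a$ and $a^*$ preserve the domain of the Dirac operator $D$, and
$\|[D,a]\|\leq C_a\max_{x\in F_a}\|[D,x]\|$. This is a dense unital
$*$-subalgebra. Its matrix algebras are closed under holomorphic functional
calculus, because the operators that preserve the domain and have bounded
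commutator are closed under it (\cite{BC}), and
$[D,(z-a)^{-1}]=(z-a)^{-1}[D,a](z-a)^{-1}$. Projections over $\cla$, and
equivalences between them, can therefore be realized over $\cle$ (\cite{B}).

By proposition~\ref{chain}, some matrix algebra $M_s(\cle)$ contains
projections $\tilde f_j\sim f_j$ and partial isometries $x_j,y_j$ with
\begin{equation}\label{ck}
x_j^*x_j=\tilde f_j,\qquad y_j^*y_j=\tilde f_{j+1},\qquad
x_jx_j^*+y_jy_j^*\leq\tilde f_j\qquad(0\leq j<l).
\end{equation}
We may take for $\tilde f_l$ any projection $\tilde p\in\cle$ with
$\|\tilde p-p\|<1$. Then $\tilde p$ is unitarily equivalent to $p$, and
$\tilde p\cla\tilde p\cong C(\bbt)$. Choose unitaries
$z_1,\ldots,z_r\in\tilde p\cle\tilde p$ within distance 1 of the characters
given by a basis of $L$. They commute, and define a homomorphism
$C(\bbt)\to\tilde p\cla\tilde p$ inducing the same map into $K_*(\cla)$ as
$\iota$. When $\cld=\cla_f$, we take $\tilde p=p$ and let the $z_j$ be the
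characters themselves. Let $F\subseteq\cld$ be the union of the sets $F_a$ for
the finitely many elements just chosen.

In the next two lemmas, $D$ is the operator of any spectral triple over $\cld$
with $\|[D,x]\|\leq1$ for $x\in F$. The constants do not depend on this triple.
Put $D_0=\tilde pD\tilde p$, acting on the range of $\tilde p$. The operator
$D$ differs from $D_0\oplus(1-\tilde p)D(1-\tilde p)$ by an operator of norm at
most $C$. So $D_0$ is self-adjoint with compact resolvent,
$\|[D_0,z_j]\|\leq C$, and $D_0$ pairs with the Bott class to give $\deg D$.

We will use the following count, in the spirit of \cite{C}. If an orthonormal
family has $A$ members, each within distance $\frac12$ of the range of a
projection $\Pi$, then
\begin{equation}\label{count}
\operatorname{rank}\Pi\geq\textstyle\sum_\psi\|\Pi\psi\|^2\geq\frac34A.
\end{equation}

\begin{lmma}\label{transfer}
$\cln_D(Cn)\geq c\,n^l\,\cln_{D_0}(n)$ for all integers $n\geq1$.
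\end{lmma}
\prf For $k\in\{0,\ldots,n-1\}^l$, put
\[
v_k=x_0^{k_1}y_0\,x_1^{k_2}y_1\cdots x_{l-1}^{k_l}y_{l-1}.
\]
By (\ref{ck}), $v_k^*v_{k'}=\delta_{kk'}\tilde p$. By the Leibniz rule,
$\|[D^{\oplus s},v_k]\|\leq Cn$. Let $\psi$ run through an orthonormal set of
$\cln_{D_0}(n)$ eigenvectors of $D_0$ with eigenvalues in $[-n,n]$. The vectors
$v_k\psi$ are orthonormal, and $\|D^{\oplus s}v_k\psi\|\leq C'n$. So each lies
within $\frac12$ of the spectral subspace of $D^{\oplus s}$ for
$[-2C'n,2C'n]$. Now apply (\ref{count}).\qed

The next lemma is the argument of Vafa and Witten \cite{VW}, which was adapted
to spectral triples by Moscovici \cite{M}.

\begin{lmma}\label{torus}
$\cln_{D_0}(Cn)\geq c\,|\deg D|\,n^r$ for all integers $n\geq1$.
\end{lmma}
\prf For a smooth matrix valued function $f$ on $\bbt$, put
$f_{(n)}=f(z_1^n,\ldots,z_r^n)$. Expanding in a Fourier series gives
$\|[D_0,f_{(n)}]\|\leq C_fn$. The $n$th power map of $\bbt$ multiplies the Bott
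class by $n^r$.

If $r$ is odd, represent the Bott class by a smooth $a\times a$ unitary $u$.
The spectral flow from $D_0^{\oplus a}$ to $u_{(n)}^*D_0^{\oplus a}u_{(n)}$ is
$\pm n^r\deg D$. These two operators differ by at most $Cn$ in norm, so along
the segment joining them only eigenvalues that start in $[-Cn,Cn]$ can cross
zero. Hence $n^r|\deg D|\leq a\,\cln_{D_0}(Cn)$.

If $r$ is even, write the Bott class as $[f]-[f']$ with smooth $a\times a$
projections. On the kernel of $f_{(n)}D_0^{\oplus a}f_{(n)}$ we have
$\|D_0^{\oplus a}\psi\|\leq Cn\|\psi\|$. So this kernel has dimension at most
$a\,\cln_{D_0}(Cn)$, and likewise for $f'$. The difference of the two indices
is $n^r\deg D$, and we get $n^r|\deg D|\leq2a\,\cln_{D_0}(Cn)$.\qed

\begin{thm}\label{lower}
{\rm(i)} Let $\cld$ be any dense $*$-subalgebra of $\cla$. There are a finite
set $F\subseteq\cld$ and constants $c,C>0$ with the following property. For
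every spectral triple over $\cld$ with operator $D$, and every $\kappa>0$ with
$\kappa\geq\max_{x\in F}\|[D,x]\|$,
\[
\cln_D(\Lambda)\geq c\,|\deg D|\,(\Lambda/\kappa)^d
\qquad\mbox{for all }\Lambda\geq C\kappa.
\]
{\rm(ii)} If the representation of a spectral triple over $\cla_f$ contains
$\pi$, then $\liminf_{\Lambda\to\infty}\Lambda^{-d}\cln_D(\Lambda)>0$, whatever
the degree.
\end{thm}
\prf Replacing $D$ by $D/\kappa$, we may assume that $\kappa=1$. Part (i)
follows from lemmas~\ref{transfer} and \ref{torus}.

For (ii), by lemma~\ref{transfer} it is enough to show that
$\cln_{D_0}(Cn)\geq cn^r$, with constants now allowed to depend on $D$. The
range of $p$ contains a vector $\zeta$ for which the $z^\mu\zeta$, $\mu\in L$,
are orthonormal. Choose $\psi\in\operatorname{Dom}D_0$ with
$\|\psi-\zeta\|\leq\frac14$. For $|\mu|\leq n$ we have
$\|D_0z^\mu\psi\|\leq C'n$. So $z^\mu\zeta$ lies within $\frac12$ of the
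spectral subspace of $D_0$ for $[-4C'n,4C'n]$, and (\ref{count}) applies.\qed

\begin{crlre}\label{optimal}
A spectral triple of nonzero degree is not $s$-summable for any $s\leq d$.
Neither is any spectral triple over $\cla_f$ on the standard representation.
\end{crlre}

Direct sums of the triple in theorem~\ref{exist}, or of its opposite, realize
any degree $m\neq0$ with $\cln_D(\Lambda)\leq C|m|\Lambda^d$ for
$\Lambda\geq1$. So for $\cla_f$ the bound in (i) is sharp up to a constant
factor in $\Lambda$, in $\kappa$ and in the degree.

\begin{rmrk}\rm
Faithfulness would not suffice in (ii). Take the direct sum of the irreducible
representations associated with $w$ and a dense sequence $t_j$ in $\bbt$, and
use the operator $|k|+2^j$ on the $j$th summand. This is a faithful triple with
counting function $O(\Lambda^l\log\Lambda)$.
\end{rmrk}

\section{The standard representation}

The space $\widehat\clh$ contains summands other than the standard
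representation. We now absorb them, as in Voiculescu's theorem \cite{V}, but
with errors of size $R^{-1}$.

\begin{lmma}\label{absorb}
Let $\epsilon_j=+$, and let $\epsilon'$ be obtained from $\epsilon$ by changing
this sign. There is a unitary
$U:\clh^\epsilon\oplus\clh^{\epsilon'}\to\clh^\epsilon$ that commutes with
$\mu$, fixes the basis vectors of $\clh^\epsilon$ with $k_j=0$, and is such
that
\[
RUR^{-1},\qquad RU^*R^{-1},\qquad
R\bigl(U(\pi^\epsilon\oplus\pi^{\epsilon'})(a)-\pi^\epsilon(a)U\bigr)
\]
are bounded for all $a\in\cla_f$.
\end{lmma}
\prf For $s=1,2,4,\ldots$, define a unitary
$\phi_s:L_2(\bbz)\oplus L_2(\bbn)\to L_2(\bbz)$ by
\[
\phi_s(e_n,0)=\begin{cases}e_n,&n<s,\\e_{2n},&n\geq s,\end{cases}\qquad
\phi_s(0,e_n)=\begin{cases}e_{s+n},&n<s,\\e_{2n+1},&n\geq s.\end{cases}
\]
Then $\phi_{2s}\phi_s^*$ permutes $e_s,\ldots,e_{4s-1}$ and fixes the other
basis vectors. Write it as $\exp(iA_s)$, with $A_s$ self-adjoint, supported on
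the span of these vectors, and of norm at most 4. For $s\leq t\leq2s$, put
$u(t)=\exp(i(t/s-1)A_s)\phi_s$. This path of unitaries satisfies:
\begin{itemize}
\item[(a)] $u(t)(e_n,0)=e_n$ for $n<t/2$;
\item[(b)] $u(t)(e_n,0)=e_{2n}$ and $u(t)(0,e_n)=e_{2n+1}$ for $n\geq2t$;
\item[(c)] $\|u(t)-u(t')\|\leq8|t-t'|/\min(t,t')$.
\end{itemize}

Let $\clg$ be the tensor product of all factors of $\clh$ except the $j$th,
with basis vectors labelled $x$. Let $\sigma$ be the representation on $\clg$
obtained by omitting that factor from $\pi^\epsilon$, and put
$R_0(x)=1+\sum_{s\neq j}k_s+|\mu|$. Choose $C_0\geq1$ with $|m_j|\leq C_0R_0$.
Using the coordinate $n=n_j$, we view $\clh^\epsilon$ as the subspace
$n\geq m_j$ of $L_2(\bbz)\otimes\clg$, and $\clh^{\epsilon'}$ as
$L_2(\bbn)\otimes\clg$. We may replace $R$ by the comparable operator
$R_0+|n|$. We have $\pi^{\epsilon'}=I\otimes\sigma$. By lemma~\ref{asym},
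$\pi^\epsilon(a)=I\otimes\sigma(a)+E$ on $\clh^\epsilon$, where the entries of
$E$ are $O(q^{n-m_j})$. The matrices $E$ and $\sigma(a)$ have finite band
width.

Let $U$ act over $x$ as $u(t(x))$, where $t(x)=8C_0R_0(x)$. By (a), $U$ fixes
the vectors with $n\leq m_j$. So it restricts to a unitary between the required
spaces and fixes the vectors with $k_j=0$. By (a) and (b), $u(t)$ is the sum of
the identity on $n<0$, a doubling map on large $n$, and a unitary between
finite blocks on which $R\asymp R_0$. Hence $RU^{\pm1}R^{-1}$ is bounded.

The last operator in the statement is $R$ times
\[
[U,I\otimes\sigma(a)]+U(E\oplus0)-EU.
\]
The $(x',x)$ block of the commutator is
$\sigma(a)_{x'x}\bigl(u(t(x'))-u(t(x))\bigr)$. By (c) its norm is $O(1/R_0)$,
and by (a) and (b) its range lies where $R\leq CR_0$. So $R$ times the
commutator is bounded.

Finally write $E=E_1+E_2$, where $E_1$ is the restriction of $E$ to the vectors
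with $n\leq t(x)/4$. On the other vectors $n-m_j\geq n/2\geq cR$. So $RE_2$ is
bounded, and hence so are $RU(E_2\oplus0)$ and $RE_2U$. By (a),
$E_1U=E_1\oplus0$. Also by (a), $U(E_1\oplus0)$ agrees with $E_1\oplus0$ once
$R_0(x)$ is large, that is, on all but finitely many basis vectors. This
completes the proof.\qed

\begin{thm}\label{standard}
There is a $\bbt$-equivariant spectral triple over $\cla_f$ of degree 1 and
dimension $d$ on $\clh\otimes\bbs$, with representation $\pi\otimes I$.
\end{thm}
\prf For $j=1,\ldots,l$ in turn, absorb every remaining summand with
$\epsilon_j=-$ into its partner with $\epsilon_j=+$. The boundedness properties
in lemma~\ref{absorb} are preserved by direct sums and composition. When $r$ is
even, we first exchange the two half-spin spaces in the summands whose grading
has been reversed. We obtain a unitary $U:\widehat\clh\to\clh\otimes\bbs$ which
respects $\mu$, the grading and the domain of $R$, and is the identity on the
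range of $\widehat\pi(p)$. Moreover $RX(a)$ is bounded, where
\[
X(a)=\pi(a)\otimes I-U\widehat\pi(a)U^*,\qquad a\in\cla_f.
\]

Put $D^\sharp=UDU^*$. Its domain is that of $R$, so $D^\sharp X(a)$ is bounded.
Since $X(a)^*=X(a^*)$, so is $X(a)D^\sharp$. Hence
$[D^\sharp,\pi(a)\otimes I]$ is bounded. The operator $D^\sharp$ has the same
spectrum as $D$, and restricts to $\gamma(\mu)$ on the range of
$\pi(p)\otimes I$.\qed

When $r=1$ we have $\bbs=\bbc$. When $r\geq2$, some multiplicity is necessary.

\begin{ppsn}
Let $(\cla_f,\clh,D')$ be an odd $\bbt$-equivariant spectral triple on the
standard representation. Its degree is $0$ or $\pm1$ if $r=1$, and is $0$ if
$r\geq2$.
\end{ppsn}
\prf The operator $pD'p$ has the form $e_\mu\mapsto d_\mu e_\mu$ on $L_2(L)$.
The $d_\mu$ have bounded increments, and $|d_\mu|\to\infty$. So their sign is
constant near each end of $L$. There are two ends if $r=1$, and one
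otherwise.\qed

With theorem~\ref{classify}, this recovers theorem~2.5 of \cite{CP1} using only
one of the two circles. It also shows that such a triple has trivial class for
every $G$ of rank at least 2, without the assumption in \cite{CP3} that the
operator be diagonal.

\section{The $L^2$-complex}

We return to the operator $D$ of (\ref{dirac}). Let $\Omega^\bullet$ be the
universal differential algebra of $\cla_f$, represented by
$\delta a\mapsto[D,\widehat\pi(a)]$. Following \cite{FGR}, put
\[
(\omega,\omega)_D=\operatorname*{Lim}_{t\to0}
\frac{\operatorname{Tr}\bigl(\widehat\pi(\omega)^*\widehat\pi(\omega)
e^{-tD^2}\bigr)}{\operatorname{Tr}e^{-tD^2}},
\]
for any generalized limit. Let $\frk$ be the graded subspace on which this
vanishes. The complex of square integrable forms is
$\widetilde\Omega_D^\bullet=\Omega^\bullet/(\frk+\delta\frk)$. For $SU_q(2)$
and the operator used in \cite{CP1}, it was shown there to be the de Rham
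complex of the circle.

Put $L_\bbc=L\otimes\bbc$ and $\nabla z^\nu=z^\nu\otimes\nu$. The map
$\tau:\cla_f\to\bbc[L]$ is onto. It extends, by
$\delta a\mapsto\nabla\tau(a)$, to a surjective homomorphism
\[
\varphi:\Omega^\bullet\to\bbc[L]\otimes\textstyle\bigoplus_kL_\bbc^{\otimes k}.
\]
Let $\psi$ be its composite with the map to the exterior algebra. Then $\psi$
is a surjective homomorphism of differential algebras onto the algebraic de
Rham complex of $\bbt$.

\begin{lmma}\label{forms}
$\ker\varphi\subseteq\frk\subseteq\ker\psi$.
\end{lmma}
\prf View $\widehat\clh$ as a sum of finite dimensional fibres over the points
$y=(n,\mu)$. The hyperplanes $n_j=0$, $m_j=0$, $n_j=m_j$ divide the space of
$y$'s into finitely many open cones. On each cone $\mathcal C$ the fibre is
constant and the $g_j$ are linear. Call $y$ generic if its distance from these
hyperplanes exceeds $|y|^{1/2}$. Since $D^2\asymp|y|^2$, the nongeneric points
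contribute $o(t^{-d/2})$ to $\operatorname{Tr}e^{-tD^2}$, while each cone with
nonzero fibre contributes $\asymp t^{-d/2}$.

By repeated use of lemma~\ref{asym}, at a generic point $\widehat\pi(a)$ acts
as $\tau(a)$ on the variable $\mu$, keeping $n$ and $\epsilon$ fixed, up to an
error $O(q^{c|y|^{1/2}})$. The error remains $o(1)$ after multiplication by
$D$. On $\mathcal C$ we have $[D,z^\nu]=z^\nu\gamma_{\mathcal C}(\nu)$, where
\[
\gamma_{\mathcal C}(\nu)=\Gamma_0\gamma(\nu)+\sum_j(\partial_\nu g_j)\Gamma_j,
\qquad
\gamma_{\mathcal C}(\nu)^2=|\nu|^2+\sum_j(\partial_\nu g_j)^2 .
\]
Thus $\gamma_{\mathcal C}$ represents the Clifford algebra of a positive
definite form on $L\otimes\mathbb R$.

Let $\omega\in\Omega^k$ and $\varphi(\omega)=\sum_\nu z^\nu\otimes\theta_\nu$.
At generic points of $\mathcal C$, the operator $\widehat\pi(\omega)$ equals
$\sum_\nu z^\nu\gamma_{\mathcal C}(\theta_\nu)+o(1)$. Since it is bounded, we
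conclude that $\omega\in\frk$ if and only if
$\gamma_{\mathcal C}(\theta_\nu)=0$ for all $\nu$ and $\mathcal C$. This gives
the first inclusion. A nonzero representation of a complex Clifford algebra is
injective on the even part and on the odd part. So for $\omega\in\frk$, each
$\theta_\nu$ vanishes in the Clifford algebra, and hence so does its leading
symbol in $\Lambda^kL_\bbc$.\qed

\begin{thm}
$\widetilde\Omega_D^k\cong\bbc[L]\otimes\Lambda^kL_\bbc$, with the de Rham
differential of $\bbt$ and with $\cla_f$ acting through $\tau$. In particular,
the complex is nonzero exactly in the degrees $0\leq k\leq r$.
\end{thm}
\prf Since $\ker\psi$ is closed under $\delta$, lemma~\ref{forms} gives
$\frk+\delta\frk\subseteq\ker\psi$. For the converse, it suffices to show that
the ideal $\mathcal J=\ker\varphi+\delta\ker\varphi$ contains $\ker\psi$.
Choose $a,a'$ with $\tau(a)=z^\nu$ and $\tau(a')=z^{\nu'}$. The form
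$\omega=a\,\delta a'-(\delta a')a$ lies in $\ker\varphi$, and
\[
\varphi(\delta\omega)=z^{\nu+\nu'}\otimes(\nu\otimes\nu'+\nu'\otimes\nu).
\]
These elements generate the kernel of the map from the tensor algebra to the
exterior algebra. Hence $\mathcal J\supseteq\ker\psi$.\qed

\section{Quantum spheres and Stiefel manifolds}

Condition (\ref{hyp}) holds whenever $K$ is the semisimple part of a proper
Levi subgroup. Theorems~\ref{exist}, \ref{lower} and \ref{standard} then give
the following least dimensions for a triple of nonzero degree.
\begin{center}
\begin{tabular}{lll}
space&$r$&$d$\\\hline
$G_q$&$\operatorname{rank}G$&$\frac12(\dim G+\operatorname{rank}G)$\\
$SU_q(n)/SU_q(n-k)$, $1\leq k<n$&$k$&$\frac12k(2n-k+1)$\\
$S_q^{2n-1}=SU_q(n)/SU_q(n-1)$&$1$&$n$\\
$Sp_q(n)/Sp_q(n-1)$&$1$&$2n$\\
$Spin_q(2n+1)/Spin_q(2n-1)$, $n\geq2$&$1$&$2n$
\end{tabular}
\end{center}
For the spheres $S_q^{2n-1}$ one has $K^1=\bbz$ (see \cite{CP2}), so the degree
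is an isomorphism on $K^1$. Hence the least dimension in every nonzero odd
class is exactly $n$. The equivariant triples of \cite{CP1} and \cite{CP2} thus
have the least possible dimension among all triples in their classes. In
particular, no Dirac operator for the polynomial algebra of $SU_q(2)$ on
$L_2(\bbn)\otimes L_2(\bbz)$ is $s$-summable with $s\leq2$, although the
obstruction considered in remark~2.3 of \cite{CP1} vanishes.

\begin{rmrk}\rm
Some questions are not settled here. We have not determined the least dimension
of the classes of degree zero; for $G_q$, the nonzero ones are not torus
equivariant, by theorem~\ref{classify}. We have not treated the lattices that
violate (\ref{hyp}), such as $L=0$, which gives the flag manifolds. The
operator in theorem~\ref{standard} is equivariant for $\bbt$ only, and we do
not know whether, in higher rank, a finite multiple of $\pi$ carries a
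$T\times\bbt$-equivariant triple of degree 1. Finally, we have computed the
$L^2$-complex of $D$, but not its full Connes--de Rham complex.
\end{rmrk}

\end{document}
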